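\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Filt}{\mathsf{Filt}}
\DeclareMathOperator{\Gen}{\mathsf{Gen}}
\DeclareMathOperator{\Simp}{\mathsf{Simp}}
\DeclareMathOperator{\mods}{\mathsf{mod}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\rk}{\mathsf{rk}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\newcommand{\J}{\mathsf J}
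\newcommand{\D}{\mathsf D}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\mm}{\mathfrak m}

\title{Lifting $\tau$-exceptional sequences over arbitrary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buan, Hanson and Marsh lifted $\tau$-exceptional sequences from $\Lambda/I$ to $\Lambda$ when $\Lambda$ is $\tau$-tilting finite and $I\subseteq\rad\Lambda$. We determine exactly which sequences lift, for every finite-dimensional algebra $\Lambda$ and every ideal $I$. A lift exists if and only if the wide subcategories attached to the sequence have functorially finite extension closures in $\mods\Lambda$. It is then unique, and extension of scalars returns each original term with multiplicity one. The criterion holds for several classes of $\tau$-tilting infinite algebras, but can fail even when $\Lambda/I$ is hereditary of Dynkin type. We also prove the conjectures of Buan, Hanson and Marsh on TF-ordered modules and on quivers over local algebras, and compute the lifting map for the Nakayama algebras in their third conjecture.
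\end{abstract}

\maketitle

\section{Introduction}

Buan and Marsh \cite{bm} used $\tau$-tilting theory \cite{air} and Jasso's reduction \cite{jasso} to extend exceptional sequences from hereditary algebras to all finite-dimensional algebras. Let $\Lambda$ be such an algebra. A module $M$ with $\Hom(M,\tau M)=0$ is called \emph{$\tau$-rigid}, and its \emph{$\tau$-perpendicular category} is $\J(M)=M^\perp\cap{}^\perp\tau M$. This is a wide subcategory $\W$ of $\mods\Lambda$ which is equivalent to a module category, so it has its own $\tau$-rigid objects $X$ and $\tau$-perpendicular categories $\J_\W(X)$. A sequence $(M_1,\dots,M_t)$ of indecomposable modules is \emph{$\tau$-exceptional} if there is a chain
$$\W_0\subset\W_1\subset\dots\subset\W_t=\mods\Lambda$$
such that $M_i$ is $\tau$-rigid in $\W_i$ and $\W_{i-1}=\J_{\W_i}(M_i)$ for $1\le i\le t$. We call this chain the \emph{flag} of the sequence.

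Let $I$ be an ideal of $\Lambda$, and let $F=(\Lambda/I)\otimes_\Lambda-$. Suppose that $I\subseteq\rad\Lambda$ and that $\Lambda$ is \emph{$\tau$-tilting finite}, that is, has finitely many indecomposable $\tau$-rigid modules. Buan, Hanson and Marsh \cite[Thm.~1.1]{lift} constructed an injection $\Delta_I$ from the $\tau$-exceptional sequences over $\Lambda/I$ to those over $\Lambda$. Their map replaces each member $\W_i$ of the flag by its extension closure $\Filt\W_i$ in $\mods\Lambda$ (see Remark~\ref{rem:agree}). We turn this property into a definition which makes sense without either hypothesis. Put $\A_I=\Filt(\mods\Lambda/I)$.

\begin{definition}\label{def:lift}
Let $(C_1,\dots,C_t)$ be a $\tau$-exceptional sequence in $\mods\Lambda/I$ with flag $(\W_i)$. A \emph{lift} of it is a $\tau$-exceptional sequence $(Z_1,\dots,Z_t)$ in $\mods\Lambda$, with all terms in $\A_I$, whose flag $(\V_i)$ satisfies $\V_i\cap\A_I=\Filt\W_i$ for $0\le i\le t$.
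\end{definition}

If $I\subseteq\rad\Lambda$, then $\A_I=\mods\Lambda$ and the condition is just $\V_i=\Filt\W_i$. Our main result is the following.

\begin{theorem}\label{thm:main1}
Let $\Lambda$ be any finite-dimensional algebra and $I$ any ideal. A $\tau$-exceptional sequence in $\mods\Lambda/I$ with flag $(\W_i)$ has a lift if and only if every $\Filt\W_i$ is functorially finite in $\mods\Lambda$. The lift is unique, and distinct sequences have distinct lifts. In particular, lifting defines injective maps
$$
\Delta_I\colon
\left\{\begin{array}{c}\tau\text{-exceptional sequences}\\ \text{in }\mods\Lambda/I\text{ of length }r\end{array}\right\}
\longrightarrow
\left\{\begin{array}{c}\tau\text{-exceptional sequences}\\ \text{in }\mods\Lambda\text{ of length }r\end{array}\right\}
$$
for all $r$ if and only if
\begin{equation}\tag{$*$}\label{star}
\Filt\W\text{ is functorially finite for every $\tau$-perpendicular category $\W$ of }\mods\Lambda/I.
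\end{equation}
\end{theorem}

The main point is existence. A functorially finite wide subcategory need not be $\tau$-perpendicular, even if it is the extension closure of a $\tau$-perpendicular category of $\mods\Lambda/I$ (Section~\ref{ex3}). We show that this cannot happen for the $\tau$-perpendicular category of an indecomposable module when $I\subseteq\rad\Lambda$, by constructing a two-term simple-minded collection.

The next result extends \cite[Thm.~1.2]{lift}. It also sharpens the conclusion $F_i(Z_i)\in\add C_i$ obtained there, and gives a formula for the lift.

\begin{theorem}\label{thm:main2}
Let $(Z_1,\dots,Z_t)$ be a lift of $(C_1,\dots,C_t)$, with flags as in Definition~\ref{def:lift}.
\begin{enumerate}[(a)]
\item We have $\W_i=\V_i\cap\mods\Lambda/I$. Any equivalence $\V_i\simeq\mods\Gamma_i$ identifies $\W_i$ with $\mods\Gamma_i/I_i$ for an ideal $I_i$. Hence the inclusion $\W_i\subseteq\V_i$ has a left adjoint $F_i$, which corresponds to $(\Gamma_i/I_i)\otimes_{\Gamma_i}-$.
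\item We have $F_i(Z_i)\cong C_i$ for $1\le i\le t$.
\item If $I\subseteq\rad\Lambda$, then $I_i\subseteq\rad\Gamma_i$, and $Z_i$ is the cokernel of every map between projective $\Gamma_i$-modules which reduces modulo $I_i$ to a minimal projective presentation of $C_i$.
\end{enumerate}
\end{theorem}

Condition \eqref{star} is much weaker than $\tau$-tilting finiteness. Case (d) below includes wild hereditary algebras, such as the path algebra of the five-subspace quiver.

\begin{theorem}\label{thm:main3}
Condition \eqref{star} holds in each of the following cases.
\begin{enumerate}[(a)]
\item The algebra $\Lambda$ is $\tau$-tilting finite, and $I$ is arbitrary.
\item The ideal $I$ annihilates every brick in $\mods\Lambda$. In this case $\Delta_I$ is bijective for all $r$.
\item There is an idempotent $e$ with $e\Lambda(1-e)=0$ and $I=(1-e)\Lambda e$.
\item The algebra $\Lambda$ is the path algebra of a quiver whose underlying graph is a forest, modulo all paths of length two, and $I$ is arbitrary.
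\end{enumerate}
\end{theorem}

Some hypothesis is needed, however. The last assertion below shows that \cite[Thm.~1.2]{lift} becomes false if $\tau$-tilting finiteness is simply deleted, however $\Delta_I$ is chosen.

\begin{theorem}\label{thm:main4}
For every finite-dimensional algebra $A$ there is an algebra $\Lambda$ with an ideal $I$ such that $I^2=0$, $\Lambda/I\cong A$, and the following holds for each indecomposable $\tau$-rigid $A$-module $C$. The sequence $(C)$ has a lift if and only if $C$ is projective. If $C$ is sincere and not projective, then no nonzero $\tau$-rigid $\Lambda$-module $Z$ satisfies $F(Z)\in\add C$.
\end{theorem}

The closest earlier work is \cite{lift}, from which we take the idea of using extension closures and the recursion through factor algebras. The effect of $I$ on torsion classes is studied in \cite{dirrt}. Kaipel \cite{kaipel} constructed a functor between the $\tau$-cluster morphism categories of $\Lambda$ and $\Lambda/I$, and lifted $\tau$-perpendicular intervals in the $\tau$-tilting finite case. For $\tau$-tilting finite algebras, a bijection as in Theorem~\ref{thm:main3}(b) follows from work of Barnard and Hanson \cite{bah}. For ideals generated by central elements of the radical, the bijection on indecomposable $\tau$-rigid modules is due to Eisele, Janssens and Raedschelders \cite{ejr}. A related problem, recovering presilting complexes over a complete algebra from its truncations, is treated in \cite{fhy}. The universal extension in Lemma~\ref{lem:brick} is modelled on mutation of simple-minded collections \cite{ky,asai26}.

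Sections~\ref{sec:background} and~\ref{sec:smc} collect the tools we need. Section~\ref{sec:ind} treats a single module, and Section~\ref{sec:rec} deduces Theorems~\ref{thm:main1} and~\ref{thm:main2}. Theorems~\ref{thm:main3} and~\ref{thm:main4} are proved in Section~\ref{sec:exist}. Section~\ref{sec:conj} deals with the conjectures of \cite{lift}, and Section~\ref{sec:ex} contains examples.

\section{Background}\label{sec:background}

\subsection{General notions}

Algebras are finite-dimensional over an arbitrary field $k$, and modules are finite-dimensional left modules, taken up to isomorphism. Subcategories are full, and equivalences are $k$-linear. We write $\Gen M$ for the factor modules of objects in $\add M$. The perpendicular categories $\X^\perp$ and ${}^\perp\X$ refer to $\Hom$. A \emph{brick} is a module whose endomorphism ring is a division ring, and a \emph{semibrick} is a set of bricks with no nonzero maps between distinct members.

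A subcategory $\W$ is \emph{wide} if it is closed under kernels, cokernels and extensions. Its simple objects form a semibrick $\Simp\W$, of cardinality $\rk\W$. Conversely, the extension closure of a semibrick is wide, and the semibrick is its set of simple objects \cite[1.2]{ringel}. We put $n=\rk\Lambda=\rk(\mods\Lambda)$.

\begin{proposition}[{\cite[Prop.~4.12]{enomoto}, \cite[8.2]{gabriel}}]\label{prop:ff}
For a wide subcategory $\W$ of $\mods\Lambda$ of finite rank, the following are equivalent.
\begin{enumerate}[(a)]
\item $\W$ is functorially finite in $\mods\Lambda$.
\item $\W\simeq\mods\Gamma$ for a finite-dimensional algebra $\Gamma$.
\item The Loewy lengths of the objects of $\W$, computed in $\W$, are bounded.
\end{enumerate}
\end{proposition}

Thus functorial finiteness of $\W$ does not depend on the ambient module category. We call a subcategory of an abelian category \emph{closed} if it is closed under subobjects, quotients and finite direct sums. The following is standard.

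\begin{lemma}\label{lem:closed}
A closed subcategory $\X$ of $\mods\Gamma$ equals $\mods\Gamma/K$ for an ideal $K$. If $\X$ contains all simple modules, then $K\subseteq\rad\Gamma$.
\end{lemma}

\begin{proof}
Let $K$ be the annihilator of $\X$. As $\Gamma$ is finite-dimensional, $K$ is the annihilator of a single $X\in\X$. Then $\Gamma/K$ embeds in some $X^m$, so $\X$ contains $\Gamma/K$ and hence all $\Gamma/K$-modules. The last assertion is clear.
\end{proof}

\subsection{\texorpdfstring{$\tau$}{tau}-tilting}

A \emph{two-term complex} is a map $\sigma\colon P^{-1}\to P^0$ of projective modules. Its cokernel is $H^0\sigma$, and its \emph{$g$-vector} is $g(\sigma)=[P^0]-[P^{-1}]\in K_0(\proj\Lambda)$. We write $\simeq$ for homotopy equivalence, $|\sigma|$ for the number of nonisomorphic indecomposable summands in the homotopy category, and $\sigma_M$ for the minimal projective presentation of a module $M$.

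Let $\D(\sigma)$ and $\J(\sigma)$ consist of the modules $X$ for which the map $\Hom(P^0,X)\to\Hom(P^{-1},X)$ is surjective and bijective, respectively. Then $\D(\sigma)$ is a torsion class, and $\J(\sigma)=\D(\sigma)\cap(H^0\sigma)^\perp$. The complex $\sigma$ is \emph{presilting} if $\Hom(\sigma,\sigma[1])=0$, or equivalently if $H^0\sigma\in\D(\sigma)$. It is \emph{silting} if moreover $|\sigma|=n$. The formula
$$\theta_\sigma(X)=\dim_k\Hom(P^0,X)-\dim_k\Hom(P^{-1},X)$$
defines a linear form on $K_0(\mods\Lambda)$, which depends linearly and injectively on $g(\sigma)$. Note that
\begin{equation}\label{eq:theta}
\theta_\sigma(X)=\dim_k\Hom(H^0\sigma,X)\qquad\text{for }X\in\D(\sigma).
\end{equation}

\begin{theorem}\label{thm:tilting}
\begin{enumerate}[(a)]
\item \cite[Prop.~2.4, Sect.~3]{air} We have $\D(\sigma_M)={}^\perp\tau M$, and so $\J(\sigma_M)=\J(M)$. Up to homotopy, the two-term presilting complexes are the complexes $\sigma_M\amalg P[1]$ with $M$ $\tau$-rigid, $P$ projective and $\Hom(P,M)=0$.
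\item \cite[Thms.~2.10, 5.1, 5.5]{air} A two-term presilting complex is determined up to homotopy by its $g$-vector. If it is indecomposable, its $g$-vector is primitive, that is, belongs to a basis of $K_0(\proj\Lambda)$.
\item \cite[Thm.~3.8]{jasso}, \cite[Thm.~4.12]{dirrt} If $\sigma$ is presilting, then $\J(\sigma)$ is wide and is equivalent to the module category of an algebra of rank $n-|\sigma|$.
\item \cite[Prop.~5.8]{as} We have $\Hom(X,\tau M)=0$ if and only if $\Ext^1(M,\Gen X)=0$.
\end{enumerate}
\end{theorem}

For $M$ $\tau$-rigid, let $f_M(X)$ be the largest factor module of $X$ in $M^\perp$. Given indecomposable modules $M_1,\dots,M_t$, write $M_{>i}=\amalg_{j>i}M_j$. The sequence $(M_1,\dots,M_t)$ is a \emph{TF-ordered $\tau$-rigid module} if $M_{>0}$ is $\tau$-rigid and $M_i\notin\Gen M_{>i}$ for all $i$.

\begin{theorem}[{\cite[Prop.~3.2, Thm.~5.1]{mt}, \cite[Thm.~6.4]{bh}}]\label{thm:TF}
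Every basic $\tau$-rigid module admits a TF-order. The map
$$\omega(M_1,\dots,M_t)=(f_{M_{>1}}(M_1),\dots,f_{M_{>t-1}}(M_{t-1}),M_t)$$
is a bijection from TF-ordered $\tau$-rigid modules to $\tau$-exceptional sequences, and the flag of $\omega(M_1,\dots,M_t)$ is given by $\W_i=\J(M_{>i})$.
\end{theorem}

In particular, the subcategories which occur in flags are exactly the $\tau$-perpendicular categories.

\subsection{Factor algebras}

We view $\mods\Lambda/I$ as a subcategory of $\mods\Lambda$, with $F$ left adjoint to the inclusion. If $I\subseteq\rad\Lambda$, we identify the Grothendieck groups of the two algebras, so that $g(F\sigma)=g(\sigma)$ and $\theta_{F\sigma}=\theta_\sigma$. In that case every two-term complex over $\Lambda/I$ is isomorphic to some $F\sigma$, since projective modules and maps between them lift.

\begin{lemma}\label{lem:factor}
Let $I$ be any ideal and $\sigma$ a two-term complex over $\Lambda$.
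\begin{enumerate}[(a)]
\item We have $\D(F\sigma)=\D(\sigma)\cap\mods\Lambda/I$ and $\J(F\sigma)=\J(\sigma)\cap\mods\Lambda/I$.
\item If $\sigma$ is presilting, then so is $F\sigma$.
\item If $\V$ is wide in $\mods\Lambda$, then $\V\cap\mods\Lambda/I$ is closed in $\V$.
\item If $\W$ is wide in $\mods\Lambda/I$, then $\Filt\W$ is wide in $\mods\Lambda$, has the same simple objects as $\W$, and satisfies $(\Filt\W)\cap\mods\Lambda/I=\W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is adjunction. For (b), the module $H^0F\sigma$ is a quotient of $H^0\sigma$, so it lies in $\D(\sigma)\cap\mods\Lambda/I=\D(F\sigma)$. Part (c) holds because $\mods\Lambda/I$ is closed in $\mods\Lambda$. In (d), the first two claims hold because $\Simp\W$ is a semibrick in $\mods\Lambda$. The last holds because any filtration of a $\Lambda/I$-module is a filtration in $\mods\Lambda/I$.
\end{proof}

\begin{lemma}\label{lem:serre}
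Let $\A$ be a Serre subcategory of $\mods\Lambda$. A sequence of modules in $\A$ is $\tau$-exceptional in $\A$ if and only if it is $\tau$-exceptional in $\mods\Lambda$. If $(\V_i)$ is its flag in $\mods\Lambda$, then its flag in $\A$ is $(\V_i\cap\A)$.
\end{lemma}

\begin{proof}
For $M,X\in\A$, the condition $\Ext^1(M,\Gen X)=0$ means the same in $\A$ as in $\mods\Lambda$. By Theorem~\ref{thm:tilting}(d), the module $M$ is $\tau$-rigid in $\A$ if and only if it is $\tau$-rigid in $\mods\Lambda$, and then $\J_\A(M)=\J(M)\cap\A$. This is a Serre subcategory of $\J(M)$, so we conclude by induction on the length.
\end{proof}

\section{Simple-minded collections}\label{sec:smc}

Let $\X^+$ and $\X^-$ be finite semibricks in $\mods\Lambda$. The set $\X=\X^+\cup\X^-[1]$ is a \emph{two-term simple-minded collection} if
$$\Hom(\X^+,\X^-)=0=\Ext^1(\X^+,\X^-)$$
and $\X$ generates $D^b(\mods\Lambda)$ as a thick subcategory. We use the Koenig--Yang correspondence in the following form, which holds over any field. See also the introduction of \cite{asai26}.

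\begin{theorem}[{\cite[Thm.~6.1]{ky}, \cite[Cor.~4.3]{by}, \cite[Thm.~3.3]{asai}}]\label{thm:ky}
There is a bijection from basic two-term silting complexes $T=T_1\amalg\dots\amalg T_n$ to two-term simple-minded collections $\X=\{X_1,\dots,X_n\}$ with the following properties, after suitable numbering.
\begin{enumerate}[(a)]
\item We have $\Hom(T_i,X_j[p])\ne0$ if and only if $i=j$ and $p=0$.
\item The classes $[X_j]$ form a basis of $K_0(\mods\Lambda)$.
\item The category $\Gen H^0T$ is the smallest torsion class containing $\X^+$, and it equals ${}^\perp\X^-$.
\end{enumerate}
\end{theorem}

The following consequences are known; see \cite[Thm.~2.14]{bhm} and \cite[Prop.~6.15]{bh} for (a), and \cite{asai26} for (b). We include the short deduction.

\begin{lemma}\label{lem:cobongartz}
Let $C$ be an indecomposable $\tau$-rigid $\Lambda$-module.
\begin{enumerate}[(a)]
\item We have ${}^\perp\J(C)=\Gen C$, and $C$ is determined by $\J(C)$. Hence a $\tau$-exceptional sequence is determined by its flag.
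\item There is a nonzero module $B\in\Gen C$ such that $B$ and $\J(C)$ together generate both $D^b(\mods\Lambda)$, as a thick subcategory, and the group $K_0(\mods\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Thms.~2.7, 3.2]{air} there is a basic two-term silting complex $T$ with $T_1=\sigma_C$ and $\Gen H^0T=\Gen C$. Let $\X$ be the corresponding collection. For $j\ne1$, Theorem~\ref{thm:ky}(a) shows that $X_j$ lies in $\J(C)$ or in $\J(C)[1]$. Since $\X^+\subseteq\Gen C$ and $\Gen C\cap\J(C)=0$, it lies in $\J(C)[1]$. As $\Gen C\neq0$, the set $\X^+$ is not empty, so $B=X_1$ is a module in $\Gen C$. This proves (b). Moreover,
$$\Gen C\subseteq{}^\perp\J(C)\subseteq{}^\perp\X^-=\Gen C.$$

Finally, the radical of $\End(C)$ is nilpotent, so every epimorphism $C^m\to C$ has an invertible component. If $C'$ is indecomposable and $\Gen C'=\Gen C$, apply this to a composite of epimorphisms $C^m\to(C')^l\to C$. It follows that $C$ is a summand of $(C')^l$, so $C\cong C'$.
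\end{proof}

\section{Lifting an indecomposable \texorpdfstring{$\tau$}{tau}-rigid module}\label{sec:ind}

Throughout this section we work in the following situation.

\begin{setup}\label{setup}
Let $I\subseteq\rad\Lambda$, and let $C$ be an indecomposable $\tau$-rigid $\Lambda/I$-module, with minimal projective presentation $\sigma_C$ over $\Lambda/I$. Put $\W=\Filt\J_{\Lambda/I}(C)$ and $\theta=\theta_{\sigma_C}$. Let $B$ be given by Lemma~\ref{lem:cobongartz}(b), applied over $\Lambda/I$.
\end{setup}

Let $\T$ be the class of $\Lambda$-modules filtered by objects of $\D(\sigma_C)$. It contains $B$ and $\W$, and it is closed under extensions and quotients.

\begin{lemma}\label{lem:positive}
In Setup~\ref{setup}, the following hold.
\begin{enumerate}[(a)]
\item The integer $d=\theta(B)$ is positive and divides $\theta(X)$ for every $\Lambda$-module $X$.
\item If $X\in\T$, then $\theta(X)\ge0$, with equality if and only if $X\in\W$.
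\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:theta}, we have $d=\dim_k\Hom(C,B)>0$. The form $\theta$ vanishes on $\J_{\Lambda/I}(C)$, which together with $B$ generates the Grothendieck group. This gives (a).

If $X$ has a filtration with factors $X_l\in\D(\sigma_C)$, then $\theta(X)=\sum_l\dim_k\Hom(C,X_l)\ge0$. If the sum is zero, then each $X_l$ lies in $\J_{\Lambda/I}(C)$, so $X\in\W$. The converse is clear.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem:brick}
In Setup~\ref{setup}, suppose that $\W$ is functorially finite. Then there is an exact sequence of $\Lambda$-modules
\begin{equation}\label{eq:univ}
0\longrightarrow W\longrightarrow U\longrightarrow B\longrightarrow0
\end{equation}
with $W\in\W$, such that $\{U\}\cup(\Simp\W)[1]$ is a two-term simple-minded collection over $\Lambda$.
\end{lemma}

\begin{proof}
Consider all sequences \eqref{eq:univ} with $W\in\W$ and $\Hom(U,\W)=0$. There is one with $W=0$, since $B\in\Gen C$ and $\W\subseteq C^\perp$. By Proposition~\ref{prop:ff}, the category $\W$ has an injective cogenerator $E$. For each of our sequences, the connecting map $\Hom(W,E)\to\Ext^1_\Lambda(B,E)$ is injective. Hence the length of $W$ in $\W$ is at most $\dim_k\Ext^1_\Lambda(B,E)$. Choose a sequence for which this length is maximal.

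We claim that $\Ext^1_\Lambda(U,S)=0$ for $S\in\Simp\W$. Suppose that $0\to S\to U'\to U\to0$ does not split, and let $h\colon U'\to S'$ be a map with $S'\in\Simp\W$. If $h$ were nonzero on $S$, it would restrict to an isomorphism $S\to S'$, and the sequence would split. So $h$ factors through $U$, and is therefore zero. Thus $\Hom(U',\W)=0$. The kernel of $U'\to B$ is an extension of $W$ by $S$, which contradicts maximality.

Next we show that $U$ is a brick. Any quotient $X$ of $U$ lies in $\T$. If $X\ne0$, then $X\notin\W$, because $\Hom(U,\W)=0$. So $\theta(X)\ge d$ by Lemma~\ref{lem:positive}. Now let $N$ be the image of a nonzero endomorphism of $U$. Both $N$ and $U/N$ are quotients of $U$, and
$$\theta(N)+\theta(U/N)=\theta(U)=\theta(B)=d.$$
As $N\neq0$, this forces $U/N=0$. The endomorphism is therefore invertible.

Finally, the thick subcategory of $D^b(\mods\Lambda)$ generated by $U$ and $\Simp\W$ contains $\W$ and $B$. Its preimage under the functor $D^b(\mods\Lambda/I)\to D^b(\mods\Lambda)$ is thick and contains $B$ and $\J_{\Lambda/I}(C)$, so it is all of $D^b(\mods\Lambda/I)$. Our subcategory thus contains every simple $\Lambda/I$-module. Since $I\subseteq\rad\Lambda$, these are all the simple $\Lambda$-modules.
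\end{proof}

We can now decide when a single module lifts.

\begin{proposition}\label{prop:one}
In Setup~\ref{setup}, the following are equivalent.
\begin{enumerate}[(a)]
\item $\W$ is functorially finite in $\mods\Lambda$.
\item Some positive multiple of $g(\sigma_C)$ is the $g$-vector of a two-term presilting complex over $\Lambda$.
\item There is an indecomposable $\tau$-rigid $\Lambda$-module $Z$ with $\J(Z)=\W$.
\item Every two-term complex $\sigma$ over $\Lambda$ such that $F\sigma$ and $\sigma_C$ are isomorphic complexes is presilting.
\end{enumerate}
In this case $Z$ is unique, $F(Z)\cong C$, and every $\sigma$ as in (d) is isomorphic to $\sigma_Z$.
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b). Apply Theorem~\ref{thm:ky} to the collection in Lemma~\ref{lem:brick}, and let $T_1$ be the summand corresponding to $U$. Then $\theta_{T_1}$ vanishes on $\W$, and $\theta_{T_1}(B)=\theta_{T_1}(U)>0$. Since $B$ and $\W$ generate the Grothendieck group, $\theta_{T_1}$ is a positive multiple of $\theta$. Hence $g(T_1)$ is a positive multiple of $g(\sigma_C)$.

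(b)$\Rightarrow$(c). Let $\rho$ be presilting with $g(\rho)=a\,g(\sigma_C)$ and $a>0$. As $g(\sigma_C)$ is primitive, $a$ is an integer. By Lemma~\ref{lem:factor}(b) and Theorem~\ref{thm:tilting}(b), we have $F\rho\simeq\sigma_C^a$. If $\rho'$ is an indecomposable summand of $\rho$, then $F\rho'\simeq\sigma_C^b$ for some $b\geq0$, and $b=1$ because $g(F\rho')=g(\rho')$ is primitive. In particular $H^0\rho'\ne0$, so $\rho'\simeq\sigma_Z$ for an indecomposable $\tau$-rigid module $Z$. Thus
\begin{equation}\label{eq:FZ}
F\sigma_Z\simeq\sigma_C\qquad\text{and}\qquad F(Z)\cong C.
\end{equation}
By Lemma~\ref{lem:factor}(a) and (c), the category $\J_{\Lambda/I}(C)$ is closed in $\J(Z)$, so its simple objects are simple in $\J(Z)$. Both categories have rank $n-1$. They therefore have the same simple objects, and $\J(Z)=\W$.

(c)$\Rightarrow$(a). This follows from Theorem~\ref{thm:tilting}(c) and Proposition~\ref{prop:ff}.

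(d)$\Rightarrow$(b). This holds because a complex $\sigma$ as in (d) exists.

(c)$\Rightarrow$(d). By Lemma~\ref{lem:cobongartz}(a), the module $Z$ is unique. Since (c) implies (b), it is the module constructed above, and \eqref{eq:FZ} holds. The differentials of $F\sigma_Z$ and $\sigma_C$ are radical maps, so these complexes are isomorphic.

Let $\sigma$ be as in (d), and put $Y=H^0\sigma$. Since $F(Y)\cong C$, adjunction gives $Y\in{}^\perp\W$, and ${}^\perp\W=\Gen Z$ by Lemma~\ref{lem:cobongartz}(a). Applying $F$ to an epimorphism $Z^m\to Y$ gives an epimorphism $C^m\to C$, which has an invertible component. So there is a map $u\colon Z\to Y$ with $F(u)$ invertible. Extend $u$ to a chain map $v\colon\sigma_Z\to\sigma$. Then $F(v)$ is a map between minimal projective presentations which induces an isomorphism on cokernels, so it is an isomorphism. As the terms are projective and $I\subseteq\rad\Lambda$, the map $v$ is an isomorphism too. Hence $\sigma\cong\sigma_Z$ is presilting.
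\end{proof}

\section{Reduction}\label{sec:rec}

\subsection{Proof of the main results}

Choose $m$ with $I^m=I^{m+1}$. Then $\A_I=\mods\Lambda/I^m$ is a Serre subcategory of $\mods\Lambda$, and $I/I^m$ lies in the radical of $\Lambda/I^m$. By Lemma~\ref{lem:serre}, we have:
\begin{equation}\label{eq:radical}
\text{the lifts of a sequence to $\Lambda$ are exactly its lifts to $\Lambda/I^m$.}
\end{equation}

The recursion rests on the following observation, which corresponds to the reduction theorem of \cite[Sect.~5]{lift}.

\begin{lemma}\label{lem:pair}
Let $\W$ be a wide subcategory of $\mods\Lambda/I$, and suppose that $\Filt\W\simeq\mods\Gamma$. Then this equivalence identifies $\W$ with $\mods\Gamma/K$ for an ideal $K\subseteq\rad\Gamma$. The extension closure of a subcategory of $\W$ is the same in $\mods\Gamma$ as in $\mods\Lambda$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:factor}(c) and (d), the category $\W$ is closed in $\Filt\W$ and contains all of its simple objects. So Lemma~\ref{lem:closed} applies. The last claim holds because $\Filt\W$ is wide.
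\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
By \eqref{eq:radical} and Proposition~\ref{prop:ff}, we may assume that $I\subseteq\rad\Lambda$. If a lift exists, then each $\Filt\W_i=\V_i$ is equivalent to a module category, and so is functorially finite. The two flags determine each other, by $\V_i=\Filt\W_i$ and $\W_i=\V_i\cap\mods\Lambda/I$. Uniqueness and injectivity now follow from Lemma~\ref{lem:cobongartz}(a).

Conversely, let $(C_1,\dots,C_t)$ be such that every $\Filt\W_i$ is functorially finite. We use induction on $t$, the case $t=0$ being trivial. Proposition~\ref{prop:one} gives an indecomposable $\tau$-rigid module $Z_t$ with $\J(Z_t)=\Filt\W_{t-1}$. By Lemma~\ref{lem:pair}, we may identify the inclusion $\W_{t-1}\subseteq\J(Z_t)$ with $\mods\Gamma/K\subseteq\mods\Gamma$, where $K\subseteq\rad\Gamma$. For $i\le t-1$, the category $\Filt\W_i$ is functorially finite in $\mods\Gamma$ by Proposition~\ref{prop:ff}. So $(C_1,\dots,C_{t-1})$ has a lift $(Z_1,\dots,Z_{t-1})$ in $\J(Z_t)$, and $(Z_1,\dots,Z_t)$ is the required lift.

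The statement about \eqref{star} follows from Theorem~\ref{thm:TF}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Since $\mods\Lambda/I\subseteq\A_I$, Lemma~\ref{lem:factor}(d) gives $\V_i\cap\mods\Lambda/I=\W_i$. Part (a) now follows from Lemmas~\ref{lem:factor}(c) and~\ref{lem:closed}.

By Lemma~\ref{lem:serre}, the module $Z_i$ is $\tau$-rigid in $\Filt\W_i$, and its $\tau$-perpendicular category there is $\Filt\W_{i-1}$. Lemma~\ref{lem:pair} allows us to apply Proposition~\ref{prop:one} to the inclusion $\W_i\subseteq\Filt\W_i$. It shows that $\Hom(Z_i,-)\cong\Hom(C_i,-)$ on $\W_i$, which is (b). If $I\subseteq\rad\Lambda$, then $\Filt\W_i=\V_i$, and the same two results give (c).
\end{proof}

\begin{remark}\label{rem:agree}
Suppose that $\Lambda$ is $\tau$-tilting finite and $I\subseteq\rad\Lambda$. The module $Z$ chosen in \cite[Setup~4.1]{lift} satisfies $\J(Z)=\Filt\J_{\Lambda/I}(C)$ by \cite[Lem.~4.3(b)]{lift}. The recursion in \cite{lift} uses the functor $f_CF\colon\J(Z)\to\J_{\Lambda/I}(C)$. This is left adjoint to the inclusion, so it gives the factor algebra of Lemma~\ref{lem:pair}. The map of \cite{lift} therefore produces lifts, and by uniqueness it agrees with ours.
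\end{remark}

\subsection{Composition and image}

\begin{proposition}\label{prop:compose}
Let $I\subseteq I'\subseteq\rad\Lambda$. A $\tau$-exceptional sequence over $\Lambda/I'$ lifts to $\Lambda$ if and only if it has a lift to $\Lambda/I$ which itself lifts to $\Lambda$. On such sequences, $\Delta_{I'}=\Delta_I\circ\Delta_{I'/I}$.
\end{proposition}

\begin{proof}
Let $(\W_i)$ be the flag. The extension closure of $\W_i$ in $\mods\Lambda/I$ is $\W_i'=(\Filt\W_i)\cap\mods\Lambda/I$, and $\Filt\W_i'=\Filt\W_i$. If $\Filt\W_i$ is equivalent to a module category, then so is $\W_i'$, by Lemmas~\ref{lem:factor}(c) and~\ref{lem:closed}. Now apply Theorem~\ref{thm:main1}.
\end{proof}

\begin{proposition}\label{prop:image}
Let $I\subseteq\rad\Lambda$. A $\tau$-exceptional sequence $(Z_1,\dots,Z_t)$ in $\mods\Lambda$ with flag $(\V_i)$ is a lift if and only if $I$ annihilates the simple objects of every $\V_i$.
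\end{proposition}

\begin{proof}
The condition is necessary by Lemma~\ref{lem:factor}(d). Suppose that it holds. The complex $F\sigma_{Z_t}$ is presilting, and $\J(F\sigma_{Z_t})=\V_{t-1}\cap\mods\Lambda/I$ has the same $n-1$ simple objects as $\V_{t-1}$. Hence $|F\sigma_{Z_t}|=1$. Since $F(Z_t)\ne0$, this complex is homotopy equivalent to a sum of copies of $\sigma_{C_t}$, for an indecomposable $\tau$-rigid $\Lambda/I$-module $C_t$. It follows that $\V_{t-1}=\Filt\J_{\Lambda/I}(C_t)$. For $i\le t-1$, the simple objects of $\V_i$ lie in $\V_{t-1}\cap\mods\Lambda/I=\J_{\Lambda/I}(C_t)$. We conclude by Lemma~\ref{lem:pair} and induction on $t$.
\end{proof}

\section{Existence and non-existence of lifts}\label{sec:exist}

\subsection{Cases where every sequence lifts}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
(a) Over a $\tau$-tilting finite algebra, every wide subcategory is functorially finite, by \cite[Cor.~3.11]{ms} and \cite{dij}.

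(b) Simple modules are bricks, so $I\subseteq\rad\Lambda$. We verify condition (d) of Proposition~\ref{prop:one}. Suppose that $F\sigma\cong\sigma_C$ and $H^0\sigma\notin\D(\sigma)$. Choose a quotient $X$ of $H^0\sigma$ of least dimension with $X\notin\D(\sigma)$. If $X$ had a nonzero non-invertible endomorphism, its image and cokernel would be smaller quotients of $H^0\sigma$. They would lie in $\D(\sigma)$, and so would their extension $X$. Hence $X$ is a brick, and $IX=0$. But then $X$ is a quotient of $F(H^0\sigma)\cong C$, so $X\in\D(\sigma_C)\subseteq\D(\sigma)$, a contradiction.

Thus the last term $C$ of any sequence has a lift $Z$. Every brick in $\J(Z)$ lies in $\J(Z)\cap\mods\Lambda/I=\J_{\Lambda/I}(C)$, so the hypothesis passes to the pair $(\Gamma,K)$ of Lemma~\ref{lem:pair}. By induction every sequence lifts, which gives \eqref{star}. The simple objects of a wide subcategory are bricks, so $\Delta_I$ is surjective by Proposition~\ref{prop:image}.

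(c) For each $\Lambda$-module $X$, the subspace $X'=(1-e)X$ is a submodule, and $I$ annihilates both $X'$ and $X''=X/X'$. The functors $X\mapsto X'$ and $X\mapsto X''$ are exact, and $X\cong X'\amalg X''$ when $IX=0$. Let $\W$ be a $\tau$-perpendicular category of $\mods\Lambda/I$. If $X\in\Filt\W$, then $X'$ and $X''$ lie in $(\Filt\W)\cap\mods\Lambda/I=\W$. So the Loewy lengths in $\Filt\W$ are at most twice the maximal Loewy length in $\W$, and Proposition~\ref{prop:ff} applies.

(d) For vertices $i$ and $j$, the space $e_j\Lambda e_i$ has dimension at most one, so $I$ is spanned by vertices and arrows. Passing to $\Lambda/I^m$ deletes the vertices which lie in $I$. By \eqref{eq:radical}, we may therefore assume that $I$ is spanned by arrows. Each arrow of a forest is the only arrow between some set of vertices and its complement. Factoring it out is thus an instance of (c), and leaves an algebra of the same kind. The claim follows from Proposition~\ref{prop:compose}.
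\end{proof}

The numerical content of \cite[Thm.~1.1]{lift} needs no hypothesis, and we can identify the case of equality in the finite setting.

\begin{corollary}
Let $I$ be any ideal and $1\le r\le n$. There are at most as many $\tau$-exceptional sequences of length $r$ over $\Lambda/I$ as over $\Lambda$. If $\Lambda$ is $\tau$-tilting finite, equality holds if and only if $I$ annihilates every brick.
\end{corollary}

\begin{proof}
Every indecomposable $\tau$-rigid module is the last term of a sequence of length $r$, as one sees by adjoining relative projective objects. If $\Lambda$ is not $\tau$-tilting finite, it therefore has infinitely many such sequences. There are only countably many over $\Lambda/I$, by Theorem~\ref{thm:tilting}(b) and induction on $r$.

If $\Lambda$ is $\tau$-tilting finite, the inequality follows from Theorem~\ref{thm:main3}(a). Suppose that equality holds. Taking last terms shows that $\Delta_I$ is bijective in length one. Over a $\tau$-tilting finite algebra, indecomposable $\tau$-rigid modules are in bijection with bricks \cite[Thms.~4.1, 4.2]{dij}. So $\Lambda$ and $\Lambda/I$ have the same finite number of bricks, and hence the same bricks. The converse is Theorem~\ref{thm:main3}(b).
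\end{proof}

\subsection{Obstructions}

One may ask for less than a lift of $(C)$, namely for a $\tau$-rigid module $Z$ with $F(Z)\in\add C$, as in \cite[Thm.~1.2]{lift}. This weaker problem reduces to ours. Let $\Lambda_C$ be the factor algebra of $\Lambda$ whose modules are those having all their composition factors among the composition factors of $C$. By Lemma~\ref{lem:serre}, the module $C$ is $\tau$-rigid over $\Lambda_C/I\Lambda_C$.

\begin{proposition}\label{prop:weak}
In Setup~\ref{setup}, there is a nonzero $\tau$-rigid $\Lambda$-module $Z$ with $F(Z)\in\add C$ if and only if $(C)$ lifts from $\Lambda_C/I\Lambda_C$ to $\Lambda_C$.
\end{proposition}

\begin{proof}
A lift $Z$ to $\Lambda_C$ is $\tau$-rigid over $\Lambda$ by Lemma~\ref{lem:serre}, and satisfies $F(Z)\cong C$ by Proposition~\ref{prop:one}.

Conversely, let $Z$ be $\tau$-rigid with $F(Z)\cong C^a$. If $Z\neq0$, then $a\ge1$. The module $\Lambda_C\otimes_\Lambda Z$ is $\tau$-rigid over $\Lambda_C$, by Lemma~\ref{lem:factor}(b) and Theorem~\ref{thm:tilting}(a), and it also reduces to $C^a$ modulo $I$. So we may assume that $\Lambda=\Lambda_C$, that is, that $C$ is sincere. Now $F\sigma_Z\simeq\sigma_C^a\amalg P[1]$ with $\Hom(P,C)=0$, which forces $P=0$. Thus condition (b) of Proposition~\ref{prop:one} holds.
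\end{proof}

For longer sequences, we do not determine when the conclusions of \cite[Thm.~1.2]{lift} can be met by a sequence which is not a lift.

\begin{proof}[Proof of Theorem~\ref{thm:main4}]
Let $I$ be the $A$-bimodule $A\otimes_kA$, and let $\Lambda=A\ltimes I$ be the trivial extension. The complex $\sigma=\Lambda\otimes_A\sigma_C$ satisfies $F\sigma\cong\sigma_C$. By Proposition~\ref{prop:one}, the sequence $(C)$ lifts if and only if $\sigma$ is presilting. This is certainly the case if $C$ is projective.

By adjunction, $\sigma$ is presilting if and only if the $A$-module
$$H^0\sigma=\Lambda\otimes_AC\cong C\amalg(A\otimes_kC)$$
lies in $\D(\sigma_C)$. If it does, then $\D(\sigma_C)$ contains all projective $A$-modules, so $\sigma_C$ is a split monomorphism and $C$ is projective. The last assertion follows from Proposition~\ref{prop:weak}.
\end{proof}

\section{The conjectures}\label{sec:conj}

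\subsection{TF-ordered \texorpdfstring{$\tau$}{tau}-rigid modules}

The following proves \cite[Conj.~7.2]{lift}, and shows that the exponents $r_i$ appearing there all equal one.

\begin{theorem}\label{thm:conj1}
Let $I\subseteq\rad\Lambda$. Let $(M_1,\dots,M_t)$ and $(N_1,\dots,N_t)$ be TF-ordered $\tau$-rigid modules over $\Lambda/I$ and $\Lambda$, respectively, such that $\omega(N_1,\dots,N_t)$ is the lift of $\omega(M_1,\dots,M_t)$. Then $F(N_i)\cong M_i\amalg X_i$ with $X_i\in\add M_{>i}$, for all $i$.
\end{theorem}

\begin{proof}
Denote the two $\tau$-exceptional sequences and their flags as in Definition~\ref{def:lift}. We show by descending induction on $i$ that $F\sigma_{N_i}\simeq\sigma_{M_i}\amalg\xi_i$ with $\xi_i\in\add\sigma_{M_{>i}}$. The claim for larger indices gives $\add F\sigma_{N_{>i}}=\add\sigma_{M_{>i}}$.

By Theorem~\ref{thm:TF} and Lemma~\ref{lem:factor}, the complex $F\sigma_{N_i}\amalg F\sigma_{N_{>i}}$ is presilting, and its perpendicular category is $\V_{i-1}\cap\mods\Lambda/I=\W_{i-1}$. It therefore has $t-i+1$ nonisomorphic indecomposable summands. Hence
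$$F\sigma_{N_i}\simeq\rho^a\amalg\xi_i,$$
with $\rho$ indecomposable, $a\ge1$ and $\xi_i\in\add\sigma_{M_{>i}}$. Put $M'=H^0\rho$ and $f=f_{M_{>i}}$. Since $M'\amalg M_{>i}$ is $\tau$-rigid, the module $fF(N_i)\cong f(M')^a$ lies in $\W_i$. For $Y\in\W_i$ there are natural isomorphisms
$$\Hom(fF(N_i),Y)\cong\Hom(N_i,Y)\cong\Hom(Z_i,Y)\cong\Hom(C_i,Y).$$
The second uses $Z_i=f_{N_{>i}}(N_i)$ and $\W_i\subseteq N_{>i}^\perp$, and the third is Theorem~\ref{thm:main2}(b). By Yoneda's lemma, $f(M')^a\cong C_i$.

It follows that $a=1$ and $M'\notin\Gen M_{>i}$. In particular $M'\ne0$, so $M'$ is indecomposable and $\rho\simeq\sigma_{M'}$. Now $(M',M_{i+1},\dots,M_t)$ is TF-ordered, and has the same image under $\omega$ as $(M_i,\dots,M_t)$. Hence $M'\cong M_i$.
\end{proof}

\subsection{Representations over local algebras}

Let $R$ be a commutative local algebra with maximal ideal $\mm$ and $R/\mm=k$. For $k$ algebraically closed and $Q$ an acyclic quiver, Nonis \cite[Thm.~5.9]{nonis} showed that $R\otimes_k-$ gives a bijection between the $\tau$-exceptional sequences over $kQ$ and those over $R\otimes_kkQ$. Conjecture~7.4 of \cite{lift} predicts that this bijection is $\Delta_I$. We prove this with any algebra in place of $kQ$.

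\begin{theorem}
Let $A$ be any finite-dimensional algebra, let $\Lambda=R\otimes_kA$, and let $I=\mm\otimes_kA$. Then $\Delta_I$ is defined on all sequences, is bijective, and is given by
$$\Delta_I(C_1,\dots,C_t)=(R\otimes_kC_1,\dots,R\otimes_kC_t).$$
\end{theorem}

\begin{proof}
An element of $\mm$ acts on a brick as a nilpotent endomorphism, and hence as zero. So Theorem~\ref{thm:main3}(b) applies.

We claim that $\V_i=\Filt\W_i$ consists of the $\Lambda$-modules $X$ whose restriction to $A$ lies in $\W_i$. One inclusion holds because $\W_i$ is closed under extensions in $\mods A$. For the other, each $\mm^jX$ is the image of an $A$-linear map from a sum of copies of $X$ to $X$. Its restriction therefore lies in $\W_i$, and so do the factors $\mm^jX/\mm^{j+1}X$.

Thus $\V_i$ is the category of objects of $\W_i$ equipped with an action of $R$. An equivalence $\W_i\simeq\mods A_i$ induces an equivalence $\V_i\simeq\mods(R\otimes_kA_i)$ which commutes with $R\otimes_k-$ and identifies $\W_i$ with the modules annihilated by $\mm$. Let $\sigma$ be the minimal projective presentation of $C_i$ over $A_i$. Then $R\otimes_k\sigma$ reduces to $\sigma$ modulo $\mm$, so $Z_i\cong R\otimes_kC_i$ by Theorem~\ref{thm:main2}(c).
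\end{proof}

\subsection{Nakayama algebras}

Let $\Lambda$ be a basic connected Nakayama algebra of rank $n$ whose indecomposable projective modules all have length at least $n$, and let $I=\rad^n\Lambda$. For an indecomposable $\Lambda/I$-module $M$, let $\widetilde M$ be its projective cover over $\Lambda$ if $M$ is projective over $\Lambda/I$, and let $\widetilde M=M$ otherwise.

\begin{theorem}\label{thm:nakayama}
The map $\Delta_I$ is bijective, and for each TF-ordered $\tau$-rigid $\Lambda/I$-module we have
$$\Delta_I\,\omega(M_1,\dots,M_t)=\omega(\widetilde M_1,\dots,\widetilde M_t).$$
\end{theorem}

\begin{proof}
If $X$ is indecomposable of length greater than $n$, then $\rad^nX$ is a nonzero proper submodule of $X$ which is also a quotient of $X$. So $I$ annihilates all bricks, and $\Delta_I$ is bijective by Theorem~\ref{thm:main3}(b).

Write the lift as $\omega(N_1,\dots,N_t)$. Each $F(N_i)$ is uniserial, so $F(N_i)\cong M_i$ by Theorem~\ref{thm:conj1}. By bijectivity, $(N_i)$ is a lift of a sequence of length one, and this sequence must be $(M_i)$ by Theorem~\ref{thm:main2}(b). Finally, the minimal projective presentation of $\widetilde M_i$ over $\Lambda$ reduces to that of $M_i$ over $\Lambda/I$. This is clear if $M_i$ is projective, and otherwise holds because $M_i$ has length less than $n$. Hence $N_i\cong\widetilde M_i$ by Theorem~\ref{thm:main2}(c).
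\end{proof}

Kaipel and Terland \cite[Thm.~1.2]{kt} obtain a bijection between the same two sets of sequences from an explicit correspondence of TF-ordered modules. Reading their correspondence as the termwise map $M\mapsto\widetilde M$, Theorem~\ref{thm:nakayama} is the assertion of \cite[Conj.~7.6]{lift}.

\section{Examples}\label{sec:ex}

If $\Lambda$ is hereditary, the criterion of Theorem~\ref{thm:main1} says that, for each $i$, the $\Ext^1_\Lambda$-quiver on $\Simp\W_i$ has no loops or oriented cycles. Indeed, this condition bounds the Loewy lengths in $\Filt\W_i$. Conversely, if $\Filt\W_i\simeq\mods\Gamma$, then $\Gamma$ is hereditary, so its quiver is acyclic.

\subsection{Example 1}

Let $\Lambda$ be the path algebra of $1\rightrightarrows2$, and let $I$ be spanned by one arrow. Let $P$ be the indecomposable $\Lambda/I$-module of length two. Of the three complete $\tau$-exceptional sequences over $\Lambda/I$, the sequences $(S_2,P)$ and $(S_1,S_2)$ lift. The sequence $(P,S_1)$ does not, since $\J_{\Lambda/I}(S_1)=\add P$ and $\Ext^1_\Lambda(P,P)\ne0$. Nevertheless $S_1$ is $\tau$-rigid over $\Lambda$ and $F(S_1)=S_1$, in agreement with Proposition~\ref{prop:weak}.

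\subsection{Example 2}

Let $\Lambda$ be the path algebra of $1\rightrightarrows2\leftarrow3$, and let $I$ be spanned by one of the parallel arrows. Then $\Lambda/I$ is hereditary of type $A_3$. Let $C$ be its sincere indecomposable module. The simple objects of $\J_{\Lambda/I}(C)$ are the projective $\Lambda/I$-modules at the vertices $1$ and $3$. The first of these has a self-extension over $\Lambda$, so $(C)$ has no lift. By Proposition~\ref{prop:weak}, no nonzero $\tau$-rigid $\Lambda$-module $Z$ satisfies $F(Z)\in\add C$.

\subsection{Example 3}\label{ex3}

Proposition~\ref{prop:one} does not extend to decomposable modules. Let $\Lambda$ be given by the quiver $1\rightrightarrows2\rightrightarrows3$, with arrows $\alpha,\alpha'\colon1\to2$ and $\beta,\beta'\colon2\to3$, and relations $\beta\alpha'=0=\beta'\alpha$. Let $I=(\alpha',\beta')$. Let $X$ and $X'$ be the uniserial modules of length three given by the paths $\beta\alpha$ and $\beta'\alpha'$.

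Over $\Lambda/I$, the category $\add X$ is the $\tau$-perpendicular category of $S_1\amalg X/S_3$. The relations force $\alpha'$ and $\beta'$ to vanish on any self-extension of $X$ over $\Lambda$. So $\Filt X=\add X$, which is functorially finite.

Suppose that $\add X=\J(M)$ for a $\tau$-rigid $\Lambda$-module $M$, and put $\theta=\theta_{\sigma_M}$. Then $\theta(X)=0$, and $\theta\le0$ on submodules of $X$, since these lie in $M^\perp$. The same is true for $X'$, whose submodules have the same dimension vectors. By \eqref{eq:theta}, the form $\theta$ is positive on nonzero modules in $\Gen M$, so $\Hom(M,X')=0$. Together with $\theta(X')=0$, this gives $X'\in\J(M)$, a contradiction. Thus $\Filt X$ is not $\tau$-perpendicular in $\mods\Lambda$.

\begin{thebibliography}{DIRRT}

\bibitem[AIR]{air} T. Adachi, O. Iyama and I. Reiten, \emph{$\tau$-tilting theory}, Compos. Math. 150 (2014), 415--452.

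\bibitem[A1]{asai} S. Asai, \emph{Semibricks}, Int. Math. Res. Not. IMRN 2020, no.~16, 4993--5054.

\bibitem[A2]{asai26} S. Asai, \emph{Mutations of simple-minded collections revisited}, arXiv:2606.15537.

\bibitem[AS]{as} M. Auslander and S. O. Smal{\o}, \emph{Almost split sequences in subcategories}, J. Algebra 69 (1981), 426--454.

\bibitem[BaH]{bah} E. Barnard and E. J. Hanson, \emph{Exceptional sequences in semidistributive lattices and the poset topology of wide subcategories}, arXiv:2209.11734.

\bibitem[BY]{by} T. Br\"ustle and D. Yang, \emph{Ordered exchange graphs}, in: Advances in representation theory of algebras, Eur. Math. Soc., 2013, 135--193.

\bibitem[BH]{bh} A. B. Buan and E. J. Hanson, \emph{$\tau$-perpendicular wide subcategories}, Nagoya Math. J. 252 (2023), 959--984.

\bibitem[BHM1]{bhm} A. B. Buan, E. J. Hanson and B. R. Marsh, \emph{Mutation of $\tau$-exceptional pairs and sequences}, arXiv:2402.10301.

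\bibitem[BHM2]{lift} A. B. Buan, E. J. Hanson and B. R. Marsh, \emph{Lifting $\tau$-exceptional sequences}, arXiv:2610.34398.

\bibitem[BM]{bm} A. B. Buan and B. R. Marsh, \emph{$\tau$-exceptional sequences}, J. Algebra 585 (2021), 36--68.

\bibitem[DIJ]{dij} L. Demonet, O. Iyama and G. Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. IMRN 2019, no.~3, 852--892.

\bibitem[DIRRT]{dirrt} L. Demonet, O. Iyama, N. Reading, I. Reiten and H. Thomas, \emph{Lattice theory of torsion classes: beyond $\tau$-tilting theory}, Trans. Amer. Math. Soc. Ser. B 10 (2023), 542--612.

\bibitem[EJR]{ejr} F. Eisele, G. Janssens and T. Raedschelders, \emph{A reduction theorem for $\tau$-rigid modules}, Math. Z. 290 (2018), 1377--1413.

\bibitem[E]{enomoto} H. Enomoto, \emph{Rigid modules and ICE-closed subcategories in quiver representations}, J. Algebra 594 (2022), 364--388.

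\bibitem[FHY]{fhy} J. Fei, M. Haerizadeh and T. Yurikusa, \emph{Finite determinacy for two-term complexes over completed basic algebras}, arXiv:2612.06818.

\bibitem[G]{gabriel} P. Gabriel, \emph{Indecomposable representations II}, Symposia Mathematica XI, Academic Press, 1973, 81--104.

\bibitem[J]{jasso} G. Jasso, \emph{Reduction of $\tau$-tilting modules and torsion pairs}, Int. Math. Res. Not. IMRN 2015, no.~16, 7190--7237.

\bibitem[K]{kaipel} M. Kaipel, \emph{$\tau$-cluster morphism categories of factor algebras}, arXiv:2408.03818.

\bibitem[KT]{kt} M. Kaipel and H. U. Terland, \emph{Classifying Nakayama algebras with a braid group action on $\tau$-exceptional sequences}, arXiv:2507.07608.

\bibitem[KY]{ky} S. Koenig and D. Yang, \emph{Silting objects, simple-minded collections, $t$-structures and co-$t$-structures for finite-dimensional algebras}, Doc. Math. 19 (2014), 403--438.

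\bibitem[M\v{S}]{ms} F. Marks and J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Torsion classes, wide subcategories and localisations}, Bull. Lond. Math. Soc. 49 (2017), 405--416.

\bibitem[MT]{mt} O. Mendoza and H. Treffinger, \emph{Stratifying systems through $\tau$-tilting theory}, Doc. Math. 25 (2020), 701--720.

\bibitem[N]{nonis} I. Nonis, \emph{$\tau$-exceptional sequences for representations of quivers over local algebras}, arXiv:2502.15417.

\bibitem[R]{ringel} C. M. Ringel, \emph{Representations of $K$-species and bimodules}, J. Algebra 41 (1976), 269--302.

\end{thebibliography}

\end{document}
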